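\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\G{{\mathcal G}}
\def\map{\mathrm{map}}
\def\ch{\mathrm{ch}}
\def\Ad{\mathrm{Ad}}

\begin{document}

\title[Integral Homotopy Types of Gauge Groups]
{Integral Homotopy Types of Gauge Groups and of Components of Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the components of $\map(X,BU(n))$, and the corresponding gauge groups, up to homotopy equivalence for every closed orientable surface $X$ and every $n$. For composite $n$, the gauge groups of degrees $k$ and $l$ are homotopy equivalent exactly when $k\equiv\pm l \pmod n$. We show that similar congruences are necessary for $SU(n)$-gauge groups over simply connected $4$-manifolds. Consequently, classification by a greatest common divisor, which holds for $SU(2)$ and $SU(3)$ over $S^4$, fails for every $n\geq 7$, and there are gauge groups that are homotopy equivalent at every prime without being homotopy equivalent. The proofs rest on a rigidity property of arbitrary maps between gauge groups.
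\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a finite connected complex and $G$ a compact connected Lie group. The path components of $\map(X,BG)$ correspond to the principal $G$-bundles $P$ over $X$, and the component of $P$ is a classifying space for its gauge group $\G(P)$ \cite{Got,AB}. The problem of sorting the components of a function space by homotopy type thus takes two forms here, one for the components and one for their loop spaces. In the most studied cases, $X$ is a closed orientable surface and $G=U(n)$, or $X$ is a closed simply connected $4$-manifold and $G=SU(n)$. The bundles are then indexed by a Chern number $k\in\Z$. We write $B_k$ for the component and $\G_k$ for the gauge group.

Lupton and Smith \cite{LS} showed that a group-like action on a space $Y$ produces equivalences between components of $\map(X,Y)$, so that a set of orbits maps onto the set of homotopy types. What remains is to tell different orbits apart. Over a surface, tensoring with line bundles is such an action, with orbit set $\Z/n$. Sutherland \cite{Suth} proved that the homotopy type determines the greatest common divisor $(k,n)$, and this number classifies the gauge groups after localization at each prime \cite{KKT}. Crabb and Sutherland \cite{CS} proved that, for any $X$ and $G$, the gauge groups have finitely many homotopy types. Over $S^4$ these are classified by $(k,12)$ for $SU(2)$, by Kono \cite{Kono}, and by $(k,24)$ for $SU(3)$, by Hamanaka and Kono \cite{HK}. Later classifications for other groups have the same form, but hold only after localization (see e.g.\ \cite{Th1,Th4,Th5,CT,Kam}). For general $n$, the strongest known consequence of $\G_k\simeq\G_l$ over $S^4$ is that $(k,n(n^2-1))=(l,n(n^2-1))$ \cite{Suth,HK}. Recent bounds over other spheres are also given by greatest common divisors \cite{FH}. We show here that the localization in these classifications cannot in general be removed: the integral problem has an answer of a different kind.

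The method is developed in Section~\ref{sec:maps}. The rational homotopy groups of a gauge group are filtered by the skeleta of the base. By working at all large primes at once, we show in Theorem~\ref{thm:rigid} that \emph{every} based map between gauge groups preserves this filtration in odd degrees greater than one. A homotopy equivalence therefore acts by a sign on the classes supported on the top cell of $X$, in each degree of the stable range. We then use $v_1$-periodic $K$-theory to obtain congruences between the actions in different degrees. These carry the sign past the stable range (Theorem~\ref{thm:sign}), where the Chern number becomes visible.

Section~\ref{sec:appl} contains the applications. Over a surface we solve both classification problems completely (Theorems~\ref{thm:surface gauge} and~\ref{thm:surface comp}):
\begin{align*}
B_k\simeq B_l &\iff k\equiv \pm l \pmod n,\\
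\G_k\simeq \G_l &\iff
\begin{cases} k\equiv\pm l \pmod n & \text{if $n$ is composite},\\
(k,n)=(l,n) & \text{if $n$ is prime}.\end{cases}
\end{align*}
In particular, the surjection of Lupton and Smith identifies only those orbits that are exchanged by complex conjugation. For the four-dimensional case, put $m^\flat=1$ if $m$ is prime and $m^\flat=m$ otherwise. We prove in Theorem~\ref{thm:four} that, over $S^4$ or any closed simply connected spin $4$-manifold, and for $n\geq6$,
\begin{equation}\label{eq:intro}
\G_k\simeq\G_l\ \Longrightarrow\
\begin{cases} k\equiv\pm l \pmod{(n-1)^\flat\, n^\flat},\\
k\equiv\pm l\pmod{n^\flat\,(n+1)^\flat}.\end{cases}
\end{equation}
The two signs are independent. Without the spin hypothesis, the first modulus is halved. It follows that no greatest common divisor classifies these gauge groups when $n\geq7$. When $n-1$, $n$ and $n+1$ are composite, as they are for almost all $n$, there are at least $n(n^2-1)/8$ homotopy types over $S^4$ (Corollary~\ref{cor:nogcd}). The previous lower bound was the number of divisors of $n(n^2-1)$. We do not prove a converse to (\ref{eq:intro}). We do classify the components of $\map(S^4,BSU(n))$, in Theorem~\ref{thm:S4}.

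\section{Maps Between Gauge Groups}\label{sec:maps}

We first fix some conventions. The symbol $\simeq$ denotes homotopy equivalence without any localization. We view $\G(P)$ as the group of sections of the adjoint bundle $\Ad P$, based at the identity. A map between gauge groups can be made into a based map by a translation, and we always assume this has been done. We write $\Z_p$ for the $p$-adic integers. Adams operations on $\widetilde K^{-1}(Z)$ are those of $\widetilde K^0(\Sigma Z)$, so $\psi^q$ acts on $\widetilde K^{-1}(S^{2m-1})=\Z$ as $q^m$.

For a prime $p$, let $\Phi$ be the Bousfield--Kuhn functor from based spaces to $K(1)$-local spectra \cite{Bo2,Kuhn}. It preserves homotopy fibre sequences, so that $\Phi\Omega Z\simeq\Sigma^{-1}\Phi Z$. It inverts every map that induces isomorphisms on $\pi_i\otimes\Z_{(p)}$ for large $i$. There is also a natural equivalence $\Phi\Omega^\infty E\simeq L_{K(1)}E$ for spectra $E$. Put
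$$W(Z)=K^{-1}(\Phi Z;\Z_p).$$
The operations $\psi^q$, for $q$ prime to $p$, act naturally on $W(Z)$. Applying $\Phi$ to maps $Z\to U$ gives a natural homomorphism $\phi\colon \widetilde K^{-1}(Z)\to W(Z)$, compatible with these operations and with double looping. We use the following calculation, which goes back to Mahowald and Thompson in the case of spheres.

\begin{theorem}[Bousfield \cite{Bo1,Bo2}]\label{thm:B}
Let $p$ be any prime, and let $Z$ be $SU(n)$ or $S^{2m-1}$ with $m\geq2$. Then $K^0(\Phi Z;\Z_p)=0$, and $\phi$ induces an isomorphism
$$PK^{-1}(Z;\Z_p)/\mathrm{im}\,\theta\cong W(Z).$$
Here $\theta=\psi^p/p$, and $PK^{-1}$ denotes the primitives for $SU(n)$ and the whole group for a sphere. In particular, $W(S^{2m-1})\cong\Z/p^{m-1}$ is generated by $\phi(1)$, and $\psi^q$ acts on it as $q^m$.
\end{theorem}

For $(i,j)=(1,0)$ and odd $p$, the next lemma is a classical consequence of the mod $p$ Hopf invariant one theorem. The device of applying such a divisibility at all primes is familiar from the theory of phantom maps (cf.~\cite{GM}).

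\begin{lemma}\label{lem:degree}
Let $m\geq 2$ and $i>j\geq0$. The degree on $\pi_{2m-1}$ of any based map
$$f\colon \Omega^{2i}S^{2(m+i)-1}\to \Omega^{2j}S^{2(m+j)-1}_{(p)}$$
is divisible by $p$.
\end{lemma}

\begin{proof}
Write $Z_i=\Omega^{2i}S^{2(m+i)-1}$. By Theorem~\ref{thm:B} and Bott periodicity, $W(Z_i)$ is cyclic of order $p^{m+i-1}$. Since $i>j$, the image of $f^*\colon W(Z_j)\to W(Z_i)$ lies in $pW(Z_i)$. Looping a generator of $\widetilde K^{-1}(S^{2(m+j)-1})$ gives a class on $Z_j$ that restricts to a generator on the bottom cell. Hence the restriction $W(Z_j)\to W(S^{2m-1})$ is onto. The composite of $f^*$ with restriction to the bottom cell of $Z_i$ is $\deg f$ times this surjection. Its image lies in $pW(S^{2m-1})$, and $W(S^{2m-1})\neq0$, so $p$ divides $\deg f$.
\end{proof}

Let $F^i\subseteq\pi_{2m-1}(\G(P))\otimes\Q$ denote the kernel of the map induced by restricting gauge transformations to the $(i-1)$-skeleton of $X$.

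\begin{theorem}\label{thm:rigid}
Let $P\to X$ and $P'\to X'$ be principal bundles over finite connected complexes, with compact connected Lie structure groups $G$ and $G'$. For $m\geq2$, every based map $h\colon\G(P)\to\G(P')$ satisfies $h_*(F^i)\subseteq F^i$ on $\pi_{2m-1}\otimes\Q$, for all $i$.
\end{theorem}

\begin{proof}
We begin by splitting $\G(P)$ away from finitely many primes (cf.~\cite{CS}). Let $S$ be a product of odd spheres rationally equivalent to $G$. The restriction $H^*(\Ad P;\Q)\to H^*(G;\Q)$ is onto, because in the universal case $\Ad P$ is the free loop space of the rational H-space $BG$. So there is a map $\Ad P\to S_\Q$ that is a rational equivalence on fibres. As $\Ad P$ has the homotopy type of a finite complex, this map lifts to $S[1/N]$ for some $N$. After enlarging $N$, the lift is a localization on each fibre, and $S[1/N]\simeq G[1/N]$.

We obtain a map $\G(P)\to\map(X,G[1/N])$, compatible with restriction to subcomplexes. Induction over the cells of $X$ shows that it is a localization away from $N$ on the universal covers of the base components. After a translation, the target component is that of the constant map. Enlarge $N$ again so that $\Sigma X$ becomes a wedge of spheres. Then
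$$\map(X,G[1/N])\simeq\map_*(\Sigma (X_+),BG[1/N])\simeq\prod_{i\geq 0}\big(\Omega^iG[1/N]\big)^{b_i},$$
where the $b_i$ are the Betti numbers of $X$. On rational homotopy this is the decomposition
$$\pi_{2m-1}(\G(P))\otimes\Q\cong\bigoplus_i H^i(X;\pi_{2m-1+i}(G)\otimes\Q),$$
which is compatible with restriction to skeleta. Thus $F^i$ is the sum of the terms of index at least $i$. Only even indices contribute.

Split $\G(P')$ in the same way, with the same $N$, and localize the map induced by $h$ on universal covers. Suppose that $h_*$ has a non-zero component from index $2i$ to index $2j$, with $i>j$. Since $G[1/N]$ and $G'[1/N]$ are products of localized spheres, an inclusion and a projection then yield a map
$$\Omega^{2i}S^{2(m+i)-1}\to\Omega^{2j}S^{2(m+j)-1}[1/N]$$
of non-zero degree. By Lemma~\ref{lem:degree}, this element of $\Z[1/N]$ is divisible by every prime not dividing $N$. This is a contradiction.
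\end{proof}

For the rest of the section, $G$ is $U(n)$ or $SU(n)$, and $X$ has dimension at most $2d$ and zero cellular differential. Then $K^*(X)$ is free abelian, with one generator for each cell. Let $\G$ be the gauge group of a $G$-bundle over $X$, and let $E$ be the associated vector bundle of rank $n$. The tautological automorphism of $E$ over $\G\times X$ defines a class in
$$\widetilde K^{-1}(\G\wedge X_+)\cong\big(\widetilde K^{-1}(\G)\otimes K^0(X)\big)\oplus\big(\widetilde K^{0}(\G)\otimes K^{-1}(X)\big).$$
Write its first component as $\sum u_i\otimes e_i$, where $\{e_i\}$ is a basis of $K^0(X)$, and define
$$\xi\colon\pi_{2m-1}(\G)\to K^0(X),\qquad \xi(\alpha)=\sum(\alpha^*u_i)\,e_i .$$
Equivalently, the rank $n$ bundle over $S^{2m}\times X$ with clutching function $\alpha$ has class $[E]+\tau\,\xi(\alpha)$, where $\tau$ generates $\widetilde K^0(S^{2m})$. The usual stable range for $\pi_*(G)$ shows that
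\begin{equation}\label{eq:stable}
\xi\ \text{is an isomorphism for}\ 2\leq m\leq n-d .
\end{equation}
Congruences modulo $\nu$ in $K^0(X)$ are taken modulo $\nu K^0(X)$.

\begin{lemma}\label{lem:interp}
Let $h\colon\G\to\G'$ be a based map between the gauge groups of two $G$-bundles over $X$, and let $p$ be a prime. There are finitely many endomorphisms $A_q$ of the abelian group $K^0(X)$, indexed by positive integers $q$ prime to $p$, such that $A(m)=\sum_q q^mA_q$ satisfies
$$\xi(h_*\alpha)\equiv A(m)\,\xi(\alpha)\pmod{p^{m-1}}$$
for all $m\geq2$ and all $\alpha\in\pi_{2m-1}(\G)$.
\end{lemma}

\begin{proof}
We claim that the elements $\psi^q\phi(u_i)$ generate the abelian group $W(\G)$. The claim does not depend on the choice of basis.

Suppose first that $X$ is a point. Since $W(U(n))\cong W(SU(n))$, we may take $\G=SU(n)$. Let $\iota=u_1$ be the class of the standard representation. Restriction identifies $PK^{-1}(SU(n))$ with $\widetilde K^{-1}(\Sigma\C P^{n-1})\cong\widetilde K^0(\C P^{n-1})$. It takes the elements $\psi^j(\iota)/j$, for $1\leq j<n$, to the basis $L^j-1$, where $L$ is the Hopf line bundle. Those with $p\mid j$ lie in the image of $\theta$. So $W(G)$ is a finite $p$-group generated by the $\psi^q\phi(\iota)$, by Theorem~\ref{thm:B}.

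Now let $X=X_0\cup e^c$, and suppose the claim holds for the gauge group $\G|_{X_0}$ of the restricted bundle. The fibre sequence $\Omega^cG\to\G\to\G|_{X_0}$ gives an exact sequence
$$W(\G|_{X_0})\to W(\G)\to W(\Omega^cG).$$
If $c$ is odd, then $W(\Omega^cG)\cong K^0(\Phi G;\Z_p)=0$ and $K^0(X)\cong K^0(X_0)$, and the claim follows. If $c$ is even, take $e_1$ to be the class of the new cell, and let the other $e_i$ restrict to a basis of $K^0(X_0)$. The $u_i$ with $i>1$ are then the pull-backs of the classes for $X_0$, while $u_1$ restricts to $\pm\Omega^c\iota$ on the fibre. Bott periodicity identifies $W(\Omega^cG)$ with $W(G)$ and $\phi(\Omega^c\iota)$ with $\phi(\iota)$, and it alters $\psi^q$ only by a power of $q$. Hence the images of the $\psi^q\phi(u_1)$ generate $W(\Omega^cG)$. The claim follows by exactness.

If $u_i'$ denotes the corresponding class on $\G'$, we may therefore write
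$$h^*\phi(u_i')=\sum_{j,q}a_{ijq}\,\psi^q\phi(u_j)$$
with integer coefficients. Apply $\alpha^*$ and use the description of $W(S^{2m-1})$ in Theorem~\ref{thm:B}. This gives the assertion, with $A_q=(a_{ijq})_{i,j}$.
\end{proof}

Suppose in addition that $d\in\{1,2\}$ and that $X$ has exactly one cell of dimension $2d$. Let $\sigma\in K^0(X)$ be the pull-back of a generator of $\widetilde K^0(S^{2d})$ along the pinch map. It generates the kernel of restriction to the $(2d-1)$-skeleton, which is a direct summand of $K^0(X)$.

\begin{theorem}\label{thm:sign}
Let $h\colon\G\to\G'$ be a based homotopy equivalence between the gauge groups of two $G$-bundles over $X$. Let $5\leq m\leq n$, and let $\nu$ divide $m^\flat(m+1)^\flat$. There is a sign $\varepsilon$ such that, for all $\alpha\in\pi_{2m-1}(\G)$ and $k\in\Z$,
$$\xi(\alpha)\equiv k\sigma \pmod\nu\quad\Longrightarrow\quad\xi(h_*\alpha)\equiv\varepsilon k\sigma\pmod\nu .$$
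\end{theorem}

\begin{proof}
For $2\leq j\leq n-d$, the isomorphism (\ref{eq:stable}) on $\pi_{2j-1}$ identifies $F^{2d}$ with $\Q\sigma$. By Theorem~\ref{thm:rigid}, the automorphism $\xi h_*\xi^{-1}$ of $K^0(X)$ sends $\sigma$ to $\varepsilon_j\sigma$, with $\varepsilon_j=\pm1$. So, for every prime $p$, the endomorphisms of Lemma~\ref{lem:interp} satisfy
\begin{equation}\label{eq:eps}
A(j)\sigma\equiv\varepsilon_j\sigma\pmod{p^{j-1}}\qquad(2\leq j\leq n-d).
\end{equation}
For $p=3$ we have $A(j+2)\equiv A(j)\pmod3$. Thus $\varepsilon_j$ depends only on the parity of $j$. Let $\varepsilon$ be its value for $j\equiv m\pmod 2$. Note that $\varepsilon$ is independent of $p$.

Let $p^r$ be a prime power dividing $\nu$, with $r\geq1$. Put $(\lambda,e)=(p-1,r)$ if $p$ is odd, and $(\lambda,e)=(2,\lceil r/3\rceil)$ if $p=2$. Then $\lambda$ is even, and $p^r$ divides $(q^\lambda-1)^e$ whenever $q$ is prime to $p$. We check that
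\begin{equation}\label{eq:room}
m-e\lambda\geq r+1 .
\end{equation}
One of $m$ and $m+1$ is a composite multiple of $p^r$. For odd $p$ we need $m\geq rp+1$. This follows from $m\geq2p-1$ if $r=1$, and from $m\geq p^r-1$ if $r\geq2$. For $p=2$, the inequality follows from $m\geq5$ if $r\leq2$, and from $m\geq2^r-1$ if $r\geq3$.

Now
$$\sum_{i=0}^e(-1)^i\binom ei A(m-i\lambda)=\sum_q q^{m-e\lambda}(q^\lambda-1)^eA_q\equiv0\pmod{p^r}.$$
For $1\leq i\leq e$, the integer $j=m-i\lambda$ has the parity of $m$, and $r+1\leq j\leq n-2$ by (\ref{eq:room}). Hence $A(j)\sigma\equiv\varepsilon\sigma\pmod{p^r}$ by (\ref{eq:eps}). It follows that $A(m)\sigma\equiv\varepsilon\sigma\pmod{p^r}$. Since $m-1\geq r$, Lemma~\ref{lem:interp} gives $\xi(h_*\alpha)\equiv\varepsilon k\sigma\pmod{p^r}$. This holds with the same sign for every prime power dividing $\nu$.
\end{proof}

\section{Surfaces and Four-Manifolds}\label{sec:appl}

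We treat two cases together:
\begin{itemize}
\item[($d=1$)] $X$ is a closed orientable surface, $G=U(n)$ and $n\geq2$;
\item[($d=2$)] $X$ is a closed simply connected $4$-manifold and $G=SU(n)$.
\end{itemize}
Up to homotopy, $X$ is a wedge of $d$-spheres with a $2d$-cell attached, and the hypotheses of Section~\ref{sec:maps} hold. Every $G$-bundle is pulled back from $S^{2d}$. Let $E_k$ be the one with $[E_k]=n+k\sigma$, and put $s=\ch\,\sigma$. Then $c_1(E_k)=ks$ if $d=1$, and $c_2(E_k)=-ks$ if $d=2$.

For $\alpha\in\pi_{2m-1}(\G_k)$, write
$$\ch\,\xi(\alpha)=x(\alpha)+z(\alpha)+y(\alpha)s,$$
where $x(\alpha)\in\Z$, and where the term $z(\alpha)\in H^2(X)$ is present only if $d=2$. For $2\leq m\leq n$, the homomorphism $x$ is the map to $\pi_{2m-1}(G)=\Z$ induced by evaluation at the basepoint.

\begin{lemma}\label{lem:top}
If $d=1$, let $m=\mu=n$. If $d=2$, let $n\geq6$, $m\in\{n-1,n\}$ and $\mu=m(m+1)$. Then the following hold on $\pi_{2m-1}(\G_k)$.
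\begin{itemize}
\item[(A)] We have $\mu\,y(\alpha)=k\,x(\alpha)$ for all $\alpha$. If $d=2$ and $m=n$, then $z(\alpha)=0$.
\item[(B)] There is an $\alpha$ with $\xi(\alpha)=(\mu+k\sigma)/(k,\mu)$.
\item[(C)] If $h\colon\G_k\to\G_l$ is a based homotopy equivalence, then $x\circ h_*=\pm x$.
\end{itemize}
\end{lemma}

\begin{proof}
(A) Let $t=\ch\,\tau$. Since $t^2=0$, the bundle over $S^{2m}\times X$ defined by $\alpha$ has total Chern class
$$c(E_k)\Big(1+\sum_{i}(-1)^{m+i-1}(m+i-1)!\;t\;\ch_i\,\xi(\alpha)\Big).$$
In both cases this gives $c_{m+d}=\pm(m-1)!\,(\mu y-kx)\,ts$. If $d=2$, it also gives $c_{m+1}=\pm m!\,tz$. The bundle has rank $n$, so its Chern classes beyond $c_n$ vanish.

(B) By pulling back, we may assume $X=S^{2d}$. The connecting homomorphism of the evaluation fibration sends a generator of $\pi_{2m-1}(G)$ to $\pm k\beta$, where $\beta$ is the Samelson product of generators of $\pi_{2d-1}(G)$ and $\pi_{2m-1}(G)$ \cite{Lang}. By (A), it is enough to show that $\mu\beta=0$.

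Bott \cite{Bott} proved that this product, formed in $U(m+d-1)$, is $(d-1)!\,(m-1)!$ times a generator of $\pi_{2(m+d-1)}(U(m+d-1))=\Z/(m+d-1)!$. It therefore has order $\mu$ there. This settles the matter unless $d=2$ and $m=n$. In that case consider
$$i_*\colon\pi_{2n+2}(SU(n))\to\pi_{2n+2}(SU(n+1))=\Z/(n+1)!.$$
Its kernel and cokernel have order at most $2$, by the fibration over $S^{2n+1}$. By \cite{Ker}, the source is cyclic of order $(n+1)!/2$ for odd $n$, and is $\Z/(n+1)!\oplus\Z/2$ for even $n$. So $i_*$ is either injective or a split surjection with kernel $\Z/2$. Since $\mu$ is even and $\mu\, i_*\beta=0$, we get $\mu\beta=0$.

(C) Let $I_k$ be the index of the image of $x$ in $\Z$, which is finite by (B). As in \cite{Suth}, we use the exact sequence
$$0\to\Z/I_k\to\pi_{2m-1}(\map_*(X,BG;k))\to\pi_{2m-2}(\G_k)\to\pi_{2m-2}(G)=0 .$$
The coaction $X\to X\vee S^{2d}$ makes all components of $\map_*(X,BG)$ homotopy equivalent \cite{Suth,LS}. Thus $I_k$ times the order of the torsion subgroup of $\pi_{2m-2}(\G_k)$ is independent of $k$, and so $I_k=I_l$. The kernel of $x$ consists of the elements that lie rationally in $F^1$. By Theorem~\ref{thm:rigid}, $h_*$ therefore induces a surjection $I_k\Z\to I_l\Z$. This must be multiplication by $\pm1$.
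\end{proof}

\begin{theorem}\label{thm:surface gauge}
Let $\G_k$ be the gauge group of the $U(n)$-bundle of degree $k$ over a closed orientable surface.
\begin{itemize}
\item[(A)] If $n$ is composite, then $\G_k\simeq\G_l$ if and only if $k\equiv\pm l\pmod n$.
\item[(B)] If $n$ is prime, then $\G_k\simeq\G_l$ if and only if $(k,n)=(l,n)$.
\end{itemize}
\end{theorem}

\begin{proof}
If $k\equiv\pm l\pmod n$, then $E_l$ is obtained from $E_k$ or its dual by tensoring with a line bundle. The two gauge groups are then isomorphic.

Conversely, let $h\colon\G_k\to\G_l$ be a homotopy equivalence. By Lemma~\ref{lem:top}~(A) and (B), the image of $x$ on $\pi_{2n-1}(\G_k)$ has index $n/(k,n)$. So (C) recovers Sutherland's condition $(k,n)=(l,n)$. For $n\leq4$ this already implies $k\equiv\pm l\pmod n$. Now suppose that $n\geq6$ is composite, and choose $\alpha\in\pi_{2n-1}(\G_k)$ with $\xi(\alpha)=n+k\sigma$. By Lemma~\ref{lem:top}~(C) and (A), we have $\xi(h_*\alpha)=\pm(n+l\sigma)$. Theorem~\ref{thm:sign}, with $m=\nu=n$, gives $k\equiv\pm l\pmod n$.

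It remains to construct an equivalence when $n=p\geq5$ is prime and $k$ and $l$ are prime to $p$. In genus $g$, the gauge group is homotopy equivalent to the product of $(\Omega U(p))^{2g}$ with the gauge group over $S^2$ \cite{Th3,KKT}. So we take $X=S^2$. Then $\G_k$ is the homotopy fibre of $k\partial\colon U(p)\to\Omega SU(p)$, where $\partial$ is adjoint to the commutator map $U(1)\wedge U(p)\to SU(p)$. Since $U(1)$ commutes with $U(p-1)$, we have $\partial=\gamma\circ\pi$, where $\pi\colon U(p)\to S^{2p-1}$ is the projection and $\gamma\in\pi_{2p}(SU(p))=\Z/p!$. The centre of $U(p)$ represents $p$ times a generator of $\pi_1$, so $p\,\partial=0$. We may therefore replace $\gamma$ by its $p$-primary component.

Let $Y=\Omega(SU(p)\langle3\rangle)$ be the loop space of the $3$-connected cover. Lift $\gamma$ to $Y$, and let $H_k$ be the homotopy fibre of $(k\gamma)\circ\pi\colon U(p)\to Y$. The fibre of $Y\to\Omega SU(p)$ is a circle, so there is a fibre sequence $H_k\to\G_k\to S^1$. As $H_k$ is connected and $\G_k$ is a group, $\G_k\simeq H_k\times S^1$.

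At $p$, the group $SU(p)$ is a product of spheres. Thus $S^3\langle3\rangle_{(p)}$ is a factor of $SU(p)\langle3\rangle_{(p)}$. This factor is rationally trivial, so the localization pull-back square shows that it is a factor of $SU(p)\langle3\rangle$ itself. Hence $Y\simeq Y_1\times Y_2$, with $Y_1=\Omega (S^3\langle3\rangle)_{(p)}$. The group $\pi_{2p-1}(Y_1)=\Z/p$ is the whole $p$-primary component of $\pi_{2p-1}(Y)$, and so contains $\gamma$. Choose $u$ with $uk\equiv l\pmod p$. The $u$th power map of $Y_1$, together with the identity of $Y_2$, is a self-equivalence of $Y$ that takes $k\gamma$ to $l\gamma$. Therefore $H_k\simeq H_l$.
\end{proof}

\begin{example}
For $U(8)$ over any closed orientable surface, $\G_1$ and $\G_3$ are homotopy equivalent after localization at each prime \cite{KKT}, but $\G_1\not\simeq\G_3$. For every composite $n$ there are exactly $\lfloor n/2\rfloor+1$ homotopy types, and two of the gauge groups are homotopy equivalent only when they are isomorphic.
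\end{example}

The exception for prime rank disappears when we pass to the components. To see this, we use Notbohm's theorem that every map $BT\to BG$, with $T$ a torus, is homotopic to one induced by a homomorphism \cite{Not}. Let $V$ be the tautological bundle over $B_k\times X$. Define $x_j,y_j\in H^{2j}(B_k;\Q)$ by
$$\ch\,V=\sum_{j\geq0}\frac{x_j+y_js}{j!}+\big(\text{terms involving }H^d(X)\big).$$

\begin{theorem}\label{thm:surface comp}
Let $X$ be a closed orientable surface. The components of $\map(X,BU(n))$ of degrees $k$ and $l$ are homotopy equivalent if and only if $k\equiv\pm l\pmod n$.
\end{theorem}

\begin{proof}
The congruence is sufficient, since it makes the gauge groups isomorphic. Let $h\colon B_k\to B_l$ be a homotopy equivalence. By looping and applying Theorem~\ref{thm:surface gauge}, we may assume that $n\geq5$ is prime.

Let $t=c_1(L)\in H^2(\C P^\infty)$. For a map $\gamma\colon\C P^\infty\to B_k$, let $x_j(\gamma)$ and $y_j(\gamma)$ be the coefficients of $t^j$ in $\gamma^*x_j$ and $\gamma^*y_j$. The pair $v(\gamma)=(x_1(\gamma),y_1(\gamma))$ is the class of $\gamma|_{S^2}$ in $\pi_2(B_k)\cong K^0(X)=\Z^2$. Put $Q=nx_2-x_1^2$. By Notbohm's theorem, the bundle defined by $\gamma$ restricts over $\C P^\infty\times\{*\}$ to a sum $\bigoplus L^{a_i}$. Thus
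$$x_1(\gamma)=\sum a_i,\qquad Q(\gamma)=\sum_{i<j}(a_i-a_j)^2\geq0 .$$
Conversely, given any integers $a_i$ and $k_i$ with $\sum k_i=k$, a sum of line bundles on $\C P^\infty\times X$ gives a map $\gamma$ with $x_j(\gamma)=\sum a_i^j$ and $y_j(\gamma)=\sum k_ia_i^j$.

Let $M_k(x,y)$ be the least value of $Q(\gamma)$ subject to $v(\gamma)=(x,y)$. Write $x=an+r$ with $0\leq r<n$. If $r\neq0$, the minimum is attained with all $a_i\in\{a,a+1\}$, since the $k_i$ can then be chosen to give any $y$. Hence $M_k(x,y)=r(n-r)$. If $r=0$, the weights $(a+1,a-1,a,\dots,a)$ allow any $y$ and give $Q=2n$, and the only smaller possible value is $0$.

We claim that $M_k$ vanishes precisely on the multiples of the vector $(n,k)$. These multiples are realized with $Q=0$ by the bundles $L^a\otimes E_k$. Conversely, suppose that $Q(\gamma)=0$, so that all $a_i$ equal $a$. Tensor the bundle with $L^{-a}$. Its Chern classes then lie in the square-zero ideal generated by $s$. The power sums $N_j$ of its Chern roots therefore vanish for $j>n$, while $N_2=2(y-ak)ts$. For every prime $p>n$, the relation $\mathcal P^1N_2=2N_{p+1}$ shows that $p$ divides $y-ak$. So $y=ak$, as claimed.

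The algebra $H^*(B_k;\Q)$ is generated by the $x_j$, the $y_j$ and classes of odd degree \cite{AB}. Hence there are $\kappa,\kappa'\in\Q$ and a quadratic form $R$ such that
$$Q(h\gamma)=\kappa\,Q(\gamma)+\kappa'\,y_2(\gamma)+R(v(\gamma))\qquad\text{for all }\gamma .$$
Fix distinct $a_i$, and vary the $k_i$ while keeping $\sum k_i$ and $\sum k_ia_i$ fixed. Then $y_2(\gamma)$ is unbounded in both directions, so $Q(h\gamma)\geq0$ forces $\kappa'=0$. The weights $(c,-c,0,\dots,0)$ show that $Q$ is unbounded on maps with $v=0$, for $B_l$ as for $B_k$. Since composition with $h$ is a bijection on homotopy classes, it follows that $\kappa>0$.

Taking minima gives $M_l(h_*v)=\kappa M_k(v)+R(v)$. Both $M_k$ and $M_l$ are bounded, so $R=0$. Each has least positive value $n-1$, taken exactly where $x\equiv\pm1\pmod n$. Thus $\kappa=1$, and
$$h_*=\begin{pmatrix}h_{11}&h_{12}\\h_{21}&h_{22}\end{pmatrix}\in GL_2(\Z)$$
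satisfies $h_{11}+h_{12}y\equiv\pm1\pmod n$ for all $y$. As $n$ is prime, $h_{12}\equiv0$ and $h_{11}\equiv\pm1$. The determinant then gives $h_{22}\equiv\pm1\pmod n$. Finally, $h_*$ carries the zero set of $M_k$ onto that of $M_l$, so $h_{21}n+h_{22}k=\pm l$.
\end{proof}

We turn to dimension four.

\begin{theorem}\label{thm:four}
Let $X$ be a closed simply connected $4$-manifold, and let $n\geq6$. Suppose that the $SU(n)$-gauge groups $\G_k$ and $\G_l$ over $X$ are homotopy equivalent. Then:
\begin{itemize}
\item[(A)] $k\equiv\pm l\pmod{n^\flat(n+1)^\flat}$;
\item[(B)] $k\equiv\pm l\pmod{(n-1)^\flat n^\flat}$ if $X$ is spin, and $k\equiv\pm l\pmod{\frac12(n-1)^\flat n^\flat}$ in general.
\end{itemize}
\end{theorem}

\begin{proof}
Let $h\colon\G_k\to\G_l$ be a homotopy equivalence. Take $m\in\{n-1,n\}$, and put $\mu=m(m+1)$ and $\nu=m^\flat(m+1)^\flat$. Then $\nu$ is an even divisor of $\mu$. By Lemma~\ref{lem:top}~(B), there is an $\alpha\in\pi_{2m-1}(\G_k)$ with $\xi(\alpha)=\mu+k\sigma$. Parts (C) and (A) of that lemma give $x(h_*\alpha)=\pm\mu$ and hence $y(h_*\alpha)=\pm l$. By Theorem~\ref{thm:sign},
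$$\xi(h_*\alpha)=\varepsilon k\sigma+\nu w$$
for some $w\in K^0(X)$. Therefore $\pm l=\varepsilon k+\nu\,\ch_2(w)$, where we identify $H^4(X;\Q)$ with $\Q$ by means of $s$. Now $\ch_2(w)=\frac12c_1(w)^2-c_2(w)$ lies in $\frac12\Z$, and lies in $\Z$ if $X$ is spin. The case $m=n-1$ gives (B). If $m=n$, then $\nu c_1(w)=z(h_*\alpha)=0$. So $\ch_2(w)$ is an integer for every $X$, which gives (A).
\end{proof}

\begin{corollary}\label{cor:nogcd}
Let $X$ be a closed simply connected $4$-manifold, and let $G=SU(n)$ with $n\geq7$.
\begin{itemize}
\item[(A)] There is no positive integer $N$ such that $(k,N)=(l,N)$ implies $\G_k\simeq\G_l$.
\item[(B)] If $X$ is spin, there is an $l$ such that $\G_1$ and $\G_l$ are homotopy equivalent rationally and at every prime, but $\G_1\not\simeq\G_l$.
\item[(C)] If $X$ is spin and $n-1$, $n$ and $n+1$ are composite, the $\G_k$ have at least $n(n^2-1)/8$ distinct homotopy types.
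\end{itemize}
\end{corollary}

\begin{proof}
One of $n$ and $n+1$ is even and at least $8$, so $\nu=n^\flat(n+1)^\flat\geq8$. Hence $\Z/\nu$ has a unit other than $\pm1$, and there are arbitrarily large primes $l\not\equiv\pm1\pmod\nu$. For each of them, $\G_1\not\simeq\G_l$ by Theorem~\ref{thm:four}. This proves (A).

Let $N_0$ be the order of the Samelson product $S^3\wedge SU(n)\to SU(n)$, which is finite. If $l$ is prime to $N_0$, then over $S^4$ the groups $\G_1$ and $\G_l$ are equivalent rationally and at every prime \cite[Lem.3.1]{Th1}. Over a spin manifold, each gauge group is equivalent to the product of the one over $S^4$ with $(\Omega^2SU(n))^{b_2(X)}$ \cite{Th2}. This proves (B).

In (C), the two moduli of Theorem~\ref{thm:four} have least common multiple at least $n(n^2-1)/2$. Each homotopy type meets at most four residue classes modulo this number.
\end{proof}

\begin{example}
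For $SU(7)$ over $S^4$, the homotopy type of $\G_k$ determines $\pm k$ modulo $8$. Thus $\G_1\not\simeq\G_{11}$, although $1$ and $11$ are both prime to $n(n^2-1)=336$. For $SU(25)$ over $S^4$, the condition of \cite{HK} distinguishes $60$ homotopy types, while Corollary~\ref{cor:nogcd} gives at least $1950$.
\end{example}

The moduli in Theorem~\ref{thm:four} may be compared with the known sufficient condition. Over $S^4$, the congruence $k\equiv\pm l\pmod{N_0}$ implies $\G_k\simeq\G_l$, because $\G_k$ is the fibre of $k$ times the adjoint of the Samelson product. The integer $N_0$ is a multiple of $n(n^2-1)$ \cite{HK}, and the two have the same $p$-part for every odd prime $p$ with $n\leq(p-1)^2+1$ \cite{Th5}.

We finish with the components over $S^4$. Those of $\map(S^4,BSU(2))$ were classified by Kono and Tsukuda \cite{KoT,Ts} (see also \cite{Tsy}). For other simple groups, Kishimoto and Tsutaya \cite{KiT} showed that infinitely many homotopy types occur.

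\begin{theorem}\label{thm:S4}
For $n\geq3$, the components $B_k$ and $B_l$ of $\map(S^4,BSU(n))$ are homotopy equivalent if and only if $k=\pm l$.
\end{theorem}

\begin{proof}
A reflection of $S^4$ gives $B_k\simeq B_{-k}$. For the converse, note that $B_k$ is simply connected and that $\pi_2(B_k)\cong\pi_6(BSU(n))=\Z$. Thus $y_1$ generates $H^2(B_k;\Z)$.

Let $T$ be a torus of rank $n-2$. Call $\gamma\colon BT\to B_k$ \emph{faithful} if its restriction to $BC$ is essential for every subgroup $C\subset T$ of prime order. Composition with a homotopy equivalence preserves this property. It is therefore enough to show that faithful maps exist, and that for each of them $\gamma^*y_1$ is $k$ times an indivisible element of $H^2(BT;\Z)$.

The composite of $\gamma$ with evaluation is $B\rho$ for some $\rho\colon T\to SU(n)$. If $\rho$ is trivial on $C$, then $\gamma|_{BC}$ lifts to a component of $\Omega^3SU(n)$, and is null by Miller's theorem \cite{Mil}. If $\rho$ is non-trivial on $C$, then Chern classes detect $\gamma|_{BC}$. So $\gamma$ is faithful exactly when $\rho$ is injective. Such a map exists, because the structure group of $E_k$ reduces to $SU(2)$, whose centralizer contains a torus of rank $n-2$.

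Let $n_a$ be the multiplicity of the weight $a\in H^2(BT;\Z)$ in $\rho$, and fix a prime $p$. The component of $B\rho$ in $\map(BT,BU(n)^\wedge_p)$ is the $p$-completed classifying space of the centralizer $\prod_aU(n_a)$ \cite{Not,JMO}. The adjoint of $\gamma$ thus defines an element $(k_a)$ of its fourth homotopy group, which is $\bigoplus_{n_a\geq2}\Z_p$. The coefficients of $s$ in the integral classes $j!\,\ch_j$ define additive maps from this group to $H^*(BT;\Z_p)$, and such maps are automatically $\Z_p$-linear. On the generator indexed by $a$, the coefficient of $s$ in $\ch$ is $e^a$. Hence
$$k=\sum_{n_a\geq2}k_a,\qquad\gamma^*y_1=\sum_{n_a\geq2}k_a\,a .$$
If $\rho$ is injective, its weights generate a lattice of rank $n-2$ and satisfy $\sum n_aa=0$. So at least $n-1$ of them are distinct. If none is repeated, then $k=0$ and $\gamma^*y_1=0$. Otherwise exactly one weight $a$ is repeated, and $\gamma^*y_1=ka$. In that case, omitting one weight of multiplicity one leaves a basis of the lattice that contains $a$. Hence $a$ is indivisible.
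\end{proof}

\end{document}
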